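\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\sca}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Minimax estimation of entropy production]{Minimax rates for the entropy production of a continuously observed multidimensional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A stationary diffusion on the torus of dimension $d\ge2$, with an unknown drift of H\"older regularity $\beta$, is observed on $[0,T]$. We ask how fast its entropy production can be estimated. Let $\gamma=\max\{4\beta/(4\beta+d),\beta/(2\beta+1)\}$. We prove that no estimator converges uniformly faster than $T^{-\min(\gamma,1/2)}$, and that an entropy production of smaller order than $T^{-\gamma}$ cannot be detected. Both bounds are attained if $d\le4\beta+5+1/\beta$, hence for every $\beta$ when $d\le9$. They are attained for all $\beta$ and $d$ if the stationary density has regularity $d/4$. In every dimension, the parametric rate is possible exactly when $\beta\ge d/4$. For $\beta<d/4-1$, the exponent does not depend on $d$ and exceeds the classical exponent for quadratic functionals.
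\end{abstract}

\maketitle

\section{Introduction}

The entropy production $\sigma$ of a stationary process is the relative entropy, per unit of time, of its law with respect to the law of its time reversal. It vanishes exactly under detailed balance, and in physical models it measures the dissipation needed to sustain a steady state (see \cite{JQQ}). Inferring $\sigma$ from a recorded trajectory, or just deciding whether $\sigma>0$, is a central task in stochastic thermodynamics and in the physics of living systems \cite{Battle,Seifert}. We study this task for a multidimensional diffusion with unknown drift.

Many estimators have been proposed. Li, Horowitz, Gingrich and Fakhri \cite{LHGF} plug in kernel estimators of the density and of the current, and find that their convergence deteriorates with the dimension. Frishman and Ronceray \cite{FR} use projections on a basis, and \cite{OIDS,KBLJ} maximize variational lower bounds. Di Terlizzi et al.\ \cite{VSR,DiT} relate $\sigma$ to the curvature at time zero of the mean square displacement, up to a second term that this curvature does not determine. Minimax lower bounds for Markov jump processes appear in Hasegawa \cite{Has}. For diffusions, the optimal rate has to our knowledge remained unknown. In particular, it was not known whether the deterioration with the dimension is unavoidable.

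The statistical literature deals mainly with the drift and the stationary density (see Dalalyan and Rei\ss{} \cite{DR}, Strauch \cite{Strauch}, Nickl and Ray \cite{NR}, Aeckerle-Willems and Strauch \cite{AWS}, Amorino and Gloter \cite{AG}). A drift of regularity $\beta$ is estimated at the rate $T^{-\beta/(2\beta+d)}$, as in Gaussian white noise. An error of this size, inserted in the variational formula for $\sigma$, leaves a bias $T^{-2\beta/(2\beta+d)}$. Since $\sigma$ is essentially quadratic in the drift, the theory for independent data (Bickel and Ritov \cite{BR}, Birg\'e and Massart \cite{BM}) suggests that the optimal rate is $T^{-4\beta/(4\beta+d)}$ for all $\beta<d/4$.

We show that this prediction holds only for $\beta\ge d/4-1$. There are three regimes, with rates
\begin{equation}\label{E:rates}
\begin{cases}
T^{-1/2}&\text{if }\beta\ge d/4,\\
T^{-4\beta/(4\beta+d)}&\text{if }d/4-1\le\beta\le d/4,\\
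T^{-\beta/(2\beta+1)}&\text{if }\beta\le d/4-1.
\end{cases}
\end{equation}
We prove the lower bound for all $\beta>0$ and $d\ge2$. We match it, without logarithmic loss, on the whole H\"older ball of drifts when $d\le4\beta+5+1/\beta$. This covers the first two regimes in every dimension, all $\beta$ when $d\le9$, and part of the third regime in every higher dimension. For the other pairs $(\beta,d)$ we match it under the extra condition that the stationary density has regularity $d/4$. We do not know whether this condition can be removed. In the same cases, we find the smallest entropy production that a test of detailed balance can detect.

Our starting point is the work of Delattre, Gloter and Yoshida \cite{DGY} on the stationary density of damping Hamiltonian systems, from which we take two ideas. The first is to separate pairs of distant times, which behave like independent observations, from pairs of close times, which are governed by the short time Gaussian approximation and can change the rate. In \cite{DGY} the close pairs determine a variance. For a quadratic functional they also carry signal: the second and fourth moments of short increments reveal the part of $\sigma$ due to small scales. The second idea is to build a prior by prescribing the stationary density and solving the stationary Fokker--Planck equation for the drift. We apply it to a mixture of many drifts, where it makes the $\chi^2$ distance tractable.

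The model is described in Section \ref{S:model}. Section \ref{S:upper} contains the estimators and the upper bounds (Theorems \ref{T:upper} and \ref{T:upper_smooth}). Their bias and variance are studied in Section \ref{S:variance}, and the lower bound (Theorem \ref{T:lower}) is in Section \ref{S:lower}. Two technical lemmas are proved in the Appendix.

\section{Diffusion model and mixing property}\label{S:model}

Let $d\ge2$ and $\mathbb T^d=\R^d/\mathbb Z^d$. We observe on $[0,T]$, $T\ge5$, the stationary weak solution in $\mathbb T^d$ of
\begin{equation}\label{E:model}
\mathrm dX_t=b(X_t)\dd t+\sqrt2\dd W_t,
\end{equation}
where $W$ is a standard Brownian motion. Its generator is $L=\Delta+b\cdot\nabla$ and its semigroup is $(P_t)$. Increments of $X$ are always those of a continuous lift to $\R^d$.

We write $\sca{\cdot,\cdot}$ and $\norm{\cdot}_p$ for the scalar product and the norms associated with the Lebesgue measure on $\mathbb T^d$. For $s>0$, $\CC^s=B^s_{\infty,\infty}$ is the H\"older--Zygmund space, which is the usual H\"older space when $s$ is not an integer. It is an algebra, stable under composition with smooth functions.

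For $K\ge1$, let $\Pi_K$ be the orthogonal projection on the trigonometric polynomials of degree at most $K$, that is, with frequencies $\abs k\le K$. Let $S_K$ be the Fourier multiplier $\chi(k/K)$, where $\chi$ is smooth and even, $\chi(\xi)=1$ for $\abs\xi\le1/2$ and $\chi(\xi)=0$ for $\abs\xi\ge1$. The kernel of $S_K$ is bounded in $L^1$ uniformly in $K$, and
\begin{equation}\label{E:approx}
\norm{f-\Pi_Kf}_2\le\norm{f-S_Kf}_\infty\le CK^{-s}\norm f_{\CC^s}.
\end{equation}
For $0<h\le1$, set $\ell(h)=\log(e/h)$ if $d=2$ and $\ell(h)=1$ otherwise. If $\norm f_1\le1$ and $\norm f_2^2\le h^{-d}$, Parseval's identity gives
\begin{equation}\label{E:Hminus}
\Big\|\nabla\Delta^{-1}\Big(f-\int f\Big)\Big\|_2^2\le\sum_{0<\abs k\le1/h}\abs k^{-2}+h^2\norm f_2^2\le Ch^{2-d}\ell(h).
\end{equation}

We fix $\beta>0$ and $R>0$, and work throughout under the following condition.

\smallskip
\noindent{Assumption {\bf HReg}:} $\norm b_{\CC^\beta}\le R$.
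\smallskip

The drift need not be a gradient. Constants $c,C>0$ may depend on $d,\beta,R$ and on fixed auxiliary choices, but never on $b$ or $T$. The next proposition collects classical facts.

\begin{prop}\label{P:basic}
There is a unique stationary density $\pi$. It satisfies $C^{-1}\le\pi\le C$, $\norm\pi_{\CC^{\beta+1}}\le C$, and
\begin{equation}\label{E:mixing}
\sup_x\norm{P_t(x,\cdot)-\pi}_{TV}\le Ce^{-t/C},\qquad t\ge0.
\end{equation}
Set $u=\nabla\log\pi$, $v=b-u$ and $J=\pi v=\pi b-\nabla\pi$. Then $\dv J=0$, and the time reversal of $X$ solves \eqref{E:model} with the drift $b^*=u-v$.
\end{prop}

\begin{proof}
Since $b$ is bounded, the transition density at time $1$ is bounded above and below by positive constants, by the Gaussian bounds of \cite{Aronson}. Doeblin's argument gives $\pi$, its two-sided bound and \eqref{E:mixing}. The stationary equation is $\Delta\pi=\dv(\pi b)$, that is $\dv J=0$. The operator $\Delta^{-1}\dv$ maps $L^\infty$ to $\CC^1$ and $\CC^s$ to $\CC^{s+1}$, so iteration gives $\pi\in\CC^{\beta+1}$. Finally,
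\begin{equation}\label{E:form}
\int f(Lg)\pi=-\int\nabla f\cdot\nabla g\,\pi+\int fJ\cdot\nabla g .
\end{equation}
The last term is antisymmetric in $(f,g)$, so the adjoint of $L$ in $L^2(\pi)$ is $\Delta+b^*\cdot\nabla$.
\end{proof}

By Girsanov's formula, the entropy production is $\frac14\int\abs{b-b^*}^2\pi$. We also need the Fisher information $I$ of $\pi$. As $\sca{J,u}=0$, these quantities are
\begin{equation}\label{E:sigma}
\sigma=\sigma(b)=\int\frac{\abs J^2}{\pi}=\sca{J,b},\qquad I=\int\frac{\abs{\nabla\pi}^2}\pi=\sca{\nabla\pi,b}.
\end{equation}

\section{Estimators and upper bounds}\label{S:upper}

We combine two kinds of statistics. The first compares distant pieces of the path. It is a second order correction of a pilot estimator, in the tradition of \cite{BR,BM,RLTV}.

Let $\mathcal T_1=[0,T/5]$, $\mathcal T_2=[2T/5,3T/5]$ and $\mathcal T_3=[4T/5,T]$. We call \emph{flux} a field $Q=\alpha J+\alpha'\nabla\pi$ with given constants $\alpha,\alpha'$. For a continuous function $g$ and a continuously differentiable field $F$, set
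\[
\mu_i(g)=\frac5T\int_{\mathcal T_i}g(X_t)\dd t,\qquad
Q^{[i]}(F)=\frac{5\alpha}T\int_{\mathcal T_i}F(X_t)\circ\mathrm dX_t-\alpha'\mu_i(\dv F).
\]
The Stratonovich differential is $F\circ\mathrm dX=\sqrt2F\cdot\mathrm dW+(F\cdot b+\dv F)\dd t$. Hence these statistics are unbiased for $\sca{\pi,g}$ and $\sca{Q,F}$.

Consider two fluxes $Q_1,Q_2$, and suppose that for some $s>0$ and $C_0$,
\begin{equation}\label{E:hyp_s}
\max\big(\norm\pi_{\CC^{s+1}},\norm{1/\pi}_\infty,\norm{Q_1}_{\CC^s},\norm{Q_2}_{\CC^s}\big)\le C_0.
\end{equation}
By Proposition \ref{P:basic}, this always holds with $s=\beta$. Let $S$ be the convolution with an even trigonometric polynomial of degree at most $K$ and of $L^1$ norm at most $C_0$. We want to estimate
\[
\Theta=\sca{SQ_1,Q_2/\pi}.
\]

Put $h=T^{-1/(2s+d)}$, let $\varphi_h$ be the kernel of $S_{1/h}$, and let $(e_l)$ be the canonical basis of $\R^d$. Define
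\[
\tilde\pi(x)=\mu_1(\varphi_h(x-\cdot)),\qquad\tilde Q_j(x)=\big(Q_j^{[1]}(\varphi_h(x-\cdot)e_l)\big)_{l\le d}.
\]
The pilot estimators $\hat\pi$ and $\hat Q_j$ are the nearest points to $\tilde\pi$ and $\tilde Q_j$, in $L^6$, of the closed convex sets $\{\norm p_{\CC^{s+1}}\le C_0,\ p\ge1/C_0\}$ and $\{\norm q_{\CC^s}\le C_0\}$. Set
\begin{gather*}
\hat q=\frac{\hat Q_2}{\hat\pi},\qquad A=\frac{Q_2-\pi\hat q}{\hat\pi},\qquad\rho=1-\frac\pi{\hat\pi},\\
U_1=SQ_1,\qquad U_2=\hat q+A,\qquad U_3=A\cdot S\hat Q_1,\qquad U_4=\rho.
\end{gather*}
For a smooth $f$, scalar or vector valued as appropriate, we have
\begin{equation}\label{E:tests}
\begin{aligned}
\sca{U_1,f}&=\sca{Q_1,Sf},&\qquad\sca{A,f}&=\sca{Q_2,f/\hat\pi}-\sca{\pi,\hat q\cdot f/\hat\pi},\\
\sca{U_3,f}&=\sca{A,fS\hat Q_1},&\sca{U_4,f}&=\sca{1,f}-\sca{\pi,f/\hat\pi}.
\end{aligned}
\end{equation}
Take $f$ of degree at most $K$, and replace $\sca{Q_j,\cdot}$ by $Q_j^{[i]}$ and $\sca{\pi,\cdot}$ by $\mu_i$ in these formulas. This defines random trigonometric polynomials $U_1^{[i]},\dots,U_4^{[i]}$ that estimate $\Pi_KU_1,\dots,\Pi_KU_4$. We let
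\[
\hat\Theta=\sca{U_1^{[2]},U_2^{[3]}}+\sca{U_3^{[2]},U_4^{[3]}},
\]
truncated to a fixed bounded interval that contains all possible values of $\Theta$.

The second kind of statistics uses only short increments. The polynomials
\[
H_1(z,t)=\abs z^2-2dt,\qquad H_2(z,t)=\abs z^4-4(d+2)t\abs z^2+4d(d+2)t^2
\]
solve $(\partial_t+\Delta)H=0$. For $0<t\le1$ and $N=\lfloor T/t\rfloor$, set
\[
m_i(t)=\E H_i(X_t-X_0,t),\qquad\hat m_i(t)=\frac1N\sum_{j=0}^{N-1}H_i(X_{(j+1)t}-X_{jt},t).
\]
Let $n=\lceil2\beta\rceil+1$, and fix a smooth $\omega$ with compact support in $(1/2,1)$ such that
\begin{equation}\label{E:omega}
\int\omega(y)\dd y=1,\qquad\int y^j\omega(y)\dd y=0\quad\text{for }1\le j\le n.
\end{equation}
For $0<\lambda\le1$, define the operator $M_\lambda=\int\omega(y)e^{\lambda^2y^2\Delta}\dd y$ and the numbers
\[
\Phi_1(\lambda)=\int\omega(y)\frac{m_1''(\lambda^2y^2)}2\dd y,\qquad
\Phi_2(\lambda)=-\int\omega(y)\frac{m_2''(\lambda^2y^2)}{16\lambda^2y^2}\dd y .
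\]
The second derivatives exist by \eqref{E:second} below. After the substitution $r=y^2$ and two integrations by parts,
\begin{equation}\label{E:Phi}
\Phi_i(\lambda)=\lambda^{-2}\int_{1/4}^1\omega_i(r)\frac{m_i(\lambda^2r)}{(\lambda^2r)^i}\dd r,
\end{equation}
where $\omega_1,\omega_2$ are bounded functions determined by $\omega$. Let $\hat\Phi_i$ be given by \eqref{E:Phi} with $\hat m_i$ in place of $m_i$. For $0<\lambda_0\le\lambda_1\le1$, we set
\[
\hat\Gamma_1=\hat\Phi_1(\lambda_0),\qquad\hat\Gamma_2=2\int_{\lambda_0}^{\lambda_1}\hat\Phi_2(\lambda)\frac{\mathrm d\lambda}\lambda.
\]

\begin{defi}
Let $\Sigma^\beta(R)$ be the set of drifts satisfying {\bf HReg}, and $\Sigma_*^\beta(R)$ the subset of those for which $\norm{\log\pi}_{\CC^{d/4}}\le R$. We put
\[
\gamma=\max\Big\{\frac{4\beta}{4\beta+d},\frac\beta{2\beta+1}\Big\}.
\]
\end{defi}

The first term realizes the maximum exactly when $d\le4\beta+4$. Our upper bounds are the following.

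\begin{theo}\label{T:upper}
Assume that $d\le4\beta+5+1/\beta$. There is an estimator $\hat\sigma_T$ such that, for all $b\in\Sigma^\beta(R)$ and $T\ge5$,
\begin{equation}\label{E:upper}
\E_b\big[(\hat\sigma_T-\sigma(b))^2\big]\le C\Big(\frac{\sigma(b)}T+T^{-2\gamma}\Big).
\end{equation}
\end{theo}

\begin{theo}\label{T:upper_smooth}
For every $\beta>0$ and $d\ge2$, there is an estimator such that \eqref{E:upper} holds for all $b\in\Sigma_*^\beta(R)$ and $T\ge5$.
\end{theo}

\begin{rem}
Since $4\beta+1/\beta\ge4$, Theorem \ref{T:upper} covers every $\beta>0$ when $d\le9$. The estimators depend on $\beta$ and $R$. The constant $C$ depends on $d$, even when $\gamma$ does not.
\end{rem}

Both theorems follow from the next two propositions, which are proved in Section~\ref{S:variance}.

\begin{prop}\label{P:far}
Under \eqref{E:hyp_s}, for every $K\ge1$,
\[
\E(\hat\Theta-\Theta)^2\le C\Big[\frac{\norm{Q_1}_2^2+\norm{Q_2}_2^2+h^{2s}}T+\frac{K^d}{T^2}+K^{-4s-2}+h^{6s+2}\ell(h)\Big].
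\]
\end{prop}

\begin{prop}\label{P:close}
Fix $\kappa\in(0,1)$. For $0<\lambda_0\le\lambda_1\le1$,
\begin{align}
\E\big(\hat\Gamma_1-(\sigma-I)\big)^2&\le C\Big[\lambda_0^{4\beta}+\frac1{T\lambda_0^2}\Big],\label{E:G1}\\
\E\big(\hat\Gamma_2-\sca{(1-M_{\lambda_1})(J-3\nabla\pi),b}\big)^2&\le C\Big[\lambda_0^{4\beta}+\frac1{T\lambda_0^2}+\lambda_1^{2(2\beta+1-\kappa)}\Big].\label{E:G2}
\end{align}
\end{prop}

We first draw a consequence of Proposition \ref{P:far}. Suppose that \eqref{E:hyp_s} holds with $Q_1=Q_2=Q$ and $d\le4s+4$. Take $S=S_K$ and $K=T^{2/(4s+d)}$. Then
\begin{equation}\label{E:quadratic}
\E\Big(\hat\Theta-\int\frac{\abs Q^2}\pi\Big)^2\le C\Big[\frac{\norm Q_2^2}T+T^{-8s/(4s+d)}\Big].
\end{equation}
Indeed, $\sca{(1-S_K)Q,Q/\pi}$ involves only frequencies above $K/2$ of two fields in $\CC^s$, so it is $O(K^{-2s})$ by \eqref{E:approx}. Next, $K^{-4s}=K^d/T^2=T^{-8s/(4s+d)}$. The terms $h^{2s}/T$ and $h^{6s+2}\ell(h)$ are of smaller order, because
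\[
(4s+d)^2>8s(2s+d),\qquad(3s+1)(4s+d)-4s(2s+d)=s(4s+4-d)+d>0 .
\]

\begin{proof}[Proof of Theorem \ref{T:upper}]
\

$\bullet$ Case 1: $d\le4\beta+4$. Apply \eqref{E:quadratic} with $s=\beta$ and $Q=J$, and use $\norm J_2^2\le C\sigma$.

$\bullet$ Case 2: $4\beta+4<d\le4\beta+5+1/\beta$. Now $\gamma=\beta/(2\beta+1)<1/2$, and $\ell=1$ since $d\ge5$. As $\beta d<(2\beta+2)(2\beta+1)$, we can fix $\kappa\in(0,1)$ with
\begin{equation}\label{E:kappa}
\beta d<(2\beta+2)(2\beta+1-\kappa).
\end{equation}
We choose
\[
\lambda_0=T^{-1/(4\beta+2)},\qquad\lambda_1=\lambda_0^{2\beta/(2\beta+1-\kappa)},\qquad K=\lambda_1^{-1}\log T .
\]
The right-hand sides of \eqref{E:G1} and \eqref{E:G2} are then $O(T^{-2\gamma})$.

Build $\hat\Theta$ with $s=\beta$, $Q_1=J-3\nabla\pi$, $Q_2=J+\nabla\pi=\pi b$ and $S=S_KM_{\lambda_1}$. On $\abs k\ge K/2$ the symbol of $M_{\lambda_1}$ is $O(e^{-c(\log T)^2})$, so
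\[
\Theta=\sca{M_{\lambda_1}(J-3\nabla\pi),b}+O(1/T).
\]
All terms in Proposition \ref{P:far} are $O(T^{-2\gamma})$. The first is $O(1/T)$. By \eqref{E:kappa}, $K^{d/2}\le C\lambda_0^{-2\beta-2}=CT^{1-\gamma}$, which controls the second. For the third, $K^{-2\beta-1}\le\lambda_0^{2\beta}=T^{-\gamma}$. For the last, we need $(3\beta+1)/(2\beta+d)\ge\beta/(2\beta+1)$, which is exactly the condition $d\le4\beta+5+1/\beta$.

By \eqref{E:sigma}, $\hat\Gamma_2+\hat\Theta$ therefore estimates $\sigma-3I$ with quadratic risk $O(T^{-2\gamma})$, and $\hat\Gamma_1$ does the same for $\sigma-I$. We take $\hat\sigma_T=(3\hat\Gamma_1-\hat\Gamma_2-\hat\Theta)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper_smooth}]
By Case 1 above, we may assume that $s:=d/4-1>\beta$. On $\Sigma^\beta_*(R)$, condition \eqref{E:hyp_s} holds with this $s$ and $Q_1=Q_2=\nabla\pi$. By \eqref{E:quadratic}, $\hat\Theta$ estimates $I$ with quadratic risk $O(T^{-2s/(2s+1)})=O(T^{-2\gamma})$. We take $\hat\sigma_T=\hat\Gamma_1+\hat\Theta$ with $\lambda_0=T^{-1/(4\beta+2)}$, and conclude by \eqref{E:G1}.
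\end{proof}

\begin{rem}
If $\pi$ is known, then $\hat\Gamma_1+I$ converges at the rate $T^{-\beta/(2\beta+1)}$ in every dimension, under {\bf HReg} alone.
\end{rem}

\section{Bias and variance of the estimators}\label{S:variance}

We rely on two lemmas, proved in the Appendix. The first controls additive functionals and is also used for the lower bound.

\begin{lem}\label{L:exp}
Let $F,G$ be continuously differentiable fields, $g$ a continuous function, and $\tau>0$. Set $N_p=\norm F_p+\norm G_p+\norm g_p$ and
\[
Y=\int_0^\tau F(X_t)\circ\mathrm dX_t+\int_0^\tau(\dv G+g)(X_t)\dd t .
\]
There are constants $c_1,C_1>0$, depending only on $d,\beta,R$, such that $N_\infty\le c_1$ implies $\E e^{Y-\E Y}\le\exp(C_1\tau N_2^2)$.
\end{lem}

Apply the lemma to $\theta Y$, first with $\theta\to0$ and then with $\theta=\pm(\sqrt\tau N_2+N_\infty/c_1)^{-1}$. We obtain, for any value of $N_\infty$,
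\begin{equation}\label{E:moments}
\Var Y\le C\tau N_2^2,\qquad(\E\abs{Y-\E Y}^6)^{1/6}\le C(\sqrt\tau N_2+N_\infty).
\end{equation}

The second lemma is a short time expansion. It shows that averaging over the starting point doubles the available regularity.

\begin{lem}\label{L:short}
Let $w=J-\nabla\pi$, let $\mathbf H$ be a fixed $d\times d$ matrix of polynomials on $\R^d$, and let $\kappa\in(0,1)$. There are numbers $a_1,\dots,a_n$, depending on $b$, such that for $0<\lambda\le1$,
\begin{multline*}
\int w(x)\cdot\E_x\Big[\mathbf H\Big(\frac{X_{\lambda^2}-x}\lambda\Big)b(X_{\lambda^2})\Big]\dd x\\
=\int w(x)\cdot\E\big[\mathbf H(\sqrt2Z)b(x+\sqrt2\lambda Z)\big]\dd x+\sum_{j=1}^na_j\lambda^j+O(\lambda^{2\beta+1-\kappa}).
\end{multline*}
Here $\E_x$ refers to the process started at $x$, $Z$ is a standard Gaussian vector, and the remainder is uniform on $\Sigma^\beta(R)$.
\end{lem}

\subsection{Proof of Proposition \ref{P:far}}

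By \eqref{E:mixing}, the joint law of the paths on $\mathcal T_1,\mathcal T_2,\mathcal T_3$ is within $Ce^{-T/C}$, in total variation, of the product of its marginals. Since $\hat\Theta$ is bounded, we may assume that the three paths are independent, at a cost absorbed by $K^d/T^2$. We may then ignore the truncation, which only reduces the error.

\underline{First step:} the pilot estimators.

We have $\E\tilde Q_j=S_{1/h}Q_j$ and $\E\tilde\pi=S_{1/h}\pi$, so the biases are $O(h^s)$ and $O(h^{s+1})$. Moreover $\norm{\varphi_h}_2^2+\norm{\varphi_h}_\infty\le Ch^{-d}=CTh^{2s}$. By \eqref{E:moments}, the centred sixth moment of $\tilde Q_j(x)$ is $O(h^{6s})$, uniformly in $x$.

For $\tilde\pi$, write $\varphi_h=1+\dv G_h$ with $G_h=\nabla\Delta^{-1}(\varphi_h-1)$. By \eqref{E:Hminus}, $\norm{G_h}_2^2\le Ch^{2-d}\ell(h)$. Also $\norm{G_h}_\infty\le C\sum_{0<\abs k\le1/h}\abs k^{-1}\le Ch^{1-d}$. By \eqref{E:moments}, the centred sixth moment of $\tilde\pi(x)$ is $O(h^{6s+6}\ell(h)^3)$.

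Taking a nearest point in a set that contains the target at most doubles the error. Therefore $\eta=\norm{\hat\pi-\pi}_6$ and $\varepsilon=\eta+\sum_j\norm{\hat Q_j-Q_j}_6$ satisfy
\begin{equation}\label{E:pilot}
\E\varepsilon^6\le Ch^{6s},\qquad\E\eta^6\le Ch^{6s+6}\ell(h)^3 .
\end{equation}
In the next two steps we condition on the path on $\mathcal T_1$. Note that $\norm A_6\le C\varepsilon$ and $\norm\rho_6\le C\eta$.

\underline{Second step:} the bias.

The conditional mean of $\hat\Theta$ is $\sca{U_1,U_2}+\sca{\Pi_KU_3,\Pi_KU_4}$. Since $1-\rho=\pi/\hat\pi\ge c$, we can write
\[
\frac{Q_2}\pi=\hat q+\frac A{1-\rho}=U_2+\rho A+\frac{\rho^2A}{1-\rho}.
\]
Hence
\[
\Theta-\sca{U_1,U_2}-\sca{U_3,U_4}=\sca{S(Q_1-\hat Q_1),\rho A}+\Big\langle SQ_1,\frac{\rho^2A}{1-\rho}\Big\rangle,
\]
which is $O(\varepsilon^2\eta)$ by H\"older's inequality. Moreover $U_3$ is bounded in $\CC^s$ and $U_4$ in $\CC^{s+1}$. By \eqref{E:approx}, $\sca{(1-\Pi_K)U_3,(1-\Pi_K)U_4}=O(K^{-2s-1})$. The conditional bias is thus $O(\varepsilon^2\eta+K^{-2s-1})$.

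\underline{Third step:} the variance.

The test functions in \eqref{E:tests} have $L^2$ norm at most $C\norm f_2$. Those paired with a flux are continuously differentiable, since $\hat\pi\in\CC^{s+1}$. By \eqref{E:moments}, the covariance operator of each $U_j^{[i]}$, $i=2,3$, has norm at most $C/T$. It acts on a space of dimension $O(K^d)$.

Two independent vectors with means $y,y'$ and covariances $B,B'$ have a scalar product of variance $\sca{y,B'y}+\sca{y',By'}+\operatorname{tr}(BB')$. So the conditional variance of $\hat\Theta$ is at most
\[
C\Big[\frac1T\sum_{j=1}^4\norm{U_j}_2^2+\frac{K^d}{T^2}\Big]\le C\Big[\frac{\norm{Q_1}_2^2+\norm{Q_2}_2^2+\varepsilon^2}T+\frac{K^d}{T^2}\Big].
\]
We add the squared bias and take expectations. By \eqref{E:pilot} and H\"older's inequality, $\E[\varepsilon^4\eta^2]\le Ch^{6s+2}\ell(h)$, which ends the proof. \qed

\subsection{Proof of Proposition \ref{P:close}}
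\

\underline{First step:} the variance.

By homogeneity, $t^{-i}\hat m_i(t)$ is the average of the $N$ variables
\[
\xi_j=H_i\big((X_{(j+1)t}-X_{jt})/\sqrt t,1\big).
\]
The normalized increment differs by at most $C\sqrt t$ from a vector $\sqrt2Z$, with $Z$ standard Gaussian and independent of the past. Also $\E H_i(\sqrt2Z,1)=0$. Hence $\E\xi_j^2\le C$, and the conditional mean of $\xi_j$ given the path up to time $jt$ is $q(X_{jt})$, with $\norm q_\infty\le C\sqrt t$.

The average of the martingale differences $\xi_j-q(X_{jt})$ has variance at most $C/N$. By \eqref{E:mixing}, the average of the $q(X_{jt})$ has variance at most $CN^{-1}t\sum_{j\ge0}e^{-jt/C}\le C/N$. Since $1/N\le2t/T$, \eqref{E:Phi} shows that $\hat\Phi_i(\lambda)$ is unbiased with standard deviation at most $C/(\lambda\sqrt T)$. By Minkowski's inequality,
\begin{equation}\label{E:varG}
\Var\hat\Gamma_1+\Var\hat\Gamma_2\le C/(T\lambda_0^2).
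\end{equation}

\underline{Second step:} a formula for $m_i''$.

Extend $X$ to a stationary process indexed by $\R$. By It\^o's formula and stationarity,
\[
m_i'(t)=\E\big[b(X_t)\cdot\nabla H_i(X_t-X_0,t)\big]=\E\big[b(X_0)\cdot\nabla H_i(X_0-X_{-t},t)\big].
\]
The process $t\mapsto X_{-t}$ has drift $b^*$, and $(\partial_t+\Delta)\nabla H_i=0$. We apply It\^o's formula to this reversed process and shift time back. As $-\pi b^*=w$, we get
\begin{equation}\label{E:second}
m_i''(t)=\int w(x)\cdot\E_x\big[\nabla^2H_i(X_t-x,t)\,b(X_t)\big]\dd x .
\end{equation}
For $i=1$ and $t=0$ this reads $m_1''(0)=2(\sigma-I)$, a form of the identity used in \cite{VSR,DiT}.

\underline{Third step:} the bias.

The Hessians are
\[
\nabla^2H_1=2\,\mathrm{Id},\qquad\nabla^2H_2=4(\abs z^2-2dt)\,\mathrm{Id}+8(zz^\top-2t\,\mathrm{Id}).
\]
Thus Lemma \ref{L:short}, with $\lambda=\sqrt t$, applies to $m_1''(t)/2$ and to $-m_2''(t)/(16t)$. The leading term of the former is $\sca{w,e^{t\Delta}b}$. For the latter we use that, with $z=\sqrt{2t}Z$,
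\[
\E[(z_kz_l-2t\delta_{kl})f(x+z)]=4t^2\partial_k\partial_le^{t\Delta}f(x).
\]
Since $\dv J=0$, we have $(\Delta+2\nabla\dv)w=\Delta(J-3\nabla\pi)$ in the sense of distributions. The leading term is therefore
\[
-t\sca{w,(\Delta+2\nabla\dv)e^{t\Delta}b}=-\sca{J-3\nabla\pi,\,t\Delta e^{t\Delta}b}.
\]
Now put $t=\lambda^2y^2$ and integrate against $\omega$. The polynomial terms of Lemma \ref{L:short} vanish by \eqref{E:omega}, and we find
\begin{align*}
\Phi_1(\lambda)&=\sca{w,M_\lambda b}+O(\lambda^{2\beta+1-\kappa}),\\
\Phi_2(\lambda)&=-\frac\lambda2\frac{\mathrm d}{\mathrm d\lambda}\sca{J-3\nabla\pi,M_\lambda b}+O(\lambda^{2\beta+1-\kappa}).
\end{align*}
In particular, $\E\hat\Gamma_2=\sca{J-3\nabla\pi,(M_{\lambda_0}-M_{\lambda_1})b}+O(\lambda_1^{2\beta+1-\kappa})$.

It remains to replace $M_{\lambda_0}$ by the identity. By \eqref{E:omega}, the symbol of $1-M_\lambda$ is bounded by $C\min(1,\abs{\lambda k}^n)$. Split the frequencies into dyadic shells and use \eqref{E:approx}. As $n>2\beta$, we get for $f\in\{w,J-3\nabla\pi\}$
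\[
\abs{\sca{f,(1-M_\lambda)b}}\le C\sum_{j\ge0}2^{-2j\beta}\min(1,(\lambda2^j)^n)\le C\lambda^{2\beta}.
\]
Since $\sca{w,b}=\sigma-I$ and $M_\lambda$ is self-adjoint, the proposition follows from \eqref{E:varG}.
\qed

\section{Minimax lower bound}\label{S:lower}

\subsection{Statement of the bounds}

For a class $\Sigma$ of drifts and $r>0$, we define the minimax risk and the minimax error in testing detailed balance by
\begin{align*}
\mathcal R_T(\Sigma)&=\inf_{\tilde\sigma}\sup_{b\in\Sigma}\E_b\big[(\tilde\sigma-\sigma(b))^2\big],\\
\mathcal E_T(\Sigma,r)&=\inf_\phi\Big\{\sup_{b\in\Sigma,\ \sigma(b)=0}\E_b\phi+\sup_{b\in\Sigma,\ \sigma(b)\ge r}\E_b(1-\phi)\Big\}.
\end{align*}
The infima run over measurable functions of $(X_t)_{t\le T}$, with values in $\R$ and in $[0,1]$ respectively.

\begin{theo}\label{T:lower}
Let $d\ge2$, $\beta>0$, $R>0$ and $\delta\in(0,1)$. There is $c>0$ such that, for all large $T$,
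\[
\mathcal R_T(\Sigma^\beta_*(R))\ge cT^{-\min(1,2\gamma)},\qquad\mathcal E_T(\Sigma_*^\beta(R),cT^{-\gamma})\ge1-\delta .
\]
The same bounds hold a fortiori for $\Sigma^\beta(R)$.
\end{theo}

\begin{cor}
Let $\Sigma=\Sigma_*^\beta(R)$, or let $\Sigma=\Sigma^\beta(R)$ with $d\le4\beta+5+1/\beta$. Then $\mathcal R_T(\Sigma)^{1/2}$ has the exact order \eqref{E:rates}. Moreover, $\mathcal E_T(\Sigma,r_T)$ tends to $1$ if $r_TT^\gamma\to0$, and to $0$ if $r_TT^\gamma\to\infty$.

For all $d\ge2$ and $\beta>0$, we have $\mathcal R_T(\Sigma^\beta(R))=O(1/T)$ if and only if $\beta\ge d/4$.
\end{cor}

\begin{proof}
Reject detailed balance when $\hat\sigma_T>r_T/2$. By \eqref{E:upper} and Chebyshev's inequality, both errors are at most $C[(r_TT)^{-1}+(r_TT^\gamma)^{-2}]$, and $\gamma<1$. The other claims follow from Theorems \ref{T:upper}--\ref{T:lower}, since $\sigma$ is bounded on $\Sigma^\beta(R)$ and $\gamma\ge1/2$ exactly when $\beta\ge d/4$.
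\end{proof}

\subsection{Proof of Theorem \ref{T:lower}}

\subsubsection{Construction of the prior}

As in \cite{DGY}, we fix the stationary density and regard $\Delta\pi=\dv(\pi b)$ as an equation for $b$. For $\pi\equiv1$, its solutions are the divergence-free fields, and then $\sigma(b)=\norm b_2^2$. It matters below that these solutions form a vector space.

Let $\zeta\ne0$ be a smooth divergence-free field with compact support in $(0,1)^d$. For instance, take $\zeta=(\partial_2f,-\partial_1f,0,\dots,0)$ with $f$ a bump function. Let $\epsilon>0$ be a small constant. In this section we set
\[
h=1/\lceil T^{\gamma/(2\beta)}\rceil,\qquad a=\epsilon h^\beta,\qquad\zeta_k(x)=a\zeta(x/h-k),\quad k\in\{0,\dots,h^{-1}-1\}^d .
\]
For signs $\theta=(\theta_k)$, let $b_\theta=\sum_k\theta_k\zeta_k$. The supports are disjoint, so $\norm{\nabla^jb_\theta}_\infty\le C_jah^{-j}$ for every $j$, and $\norm{b_\theta}_{\CC^\beta}\le C\epsilon$. For small $\epsilon$, all the drifts $b_\theta$ and $b_\theta+b_{\theta'}$ belong to $\Sigma_*^\beta(R)$ and have stationary density $1$. Moreover
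\begin{equation}\label{E:separation}
\sigma(0)=0,\qquad\sigma(b_\theta)=a^2\int_{\R^d}\abs\zeta^2\ge c\epsilon^2T^{-\gamma}.
\end{equation}
The definition of $\gamma$ gives
\begin{equation}\label{E:calibration}
T^2h^{4\beta+d}\le1,\qquad Th^{4\beta+2}\ell(h)\le C .
\end{equation}
When $d=2$, the second bound follows from the first, which gives $Th^{4\beta+2}\le h^{2\beta+1}$.

\subsubsection{Control of the likelihood ratio}

We use the second moment method of Ingster (see \cite{IS}). All initial laws are uniform, so the likelihood ratio of a divergence-free drift $b$ with respect to the zero drift is
\[
\Lambda_b=\exp\Big(\frac12\int_0^Tb(X_t)\cdot\mathrm dX_t-\frac14\int_0^T\abs{b(X_t)}^2\dd t\Big).
\]
Let $\bar\Lambda$ be the average of $\Lambda_{b_\theta}$ over all $\theta$.

\begin{lem}\label{L:chi}
For $\epsilon$ small enough, $\E_0\bar\Lambda^2\le1+C\epsilon^4$, with $C$ independent of $\epsilon$ and $T$.
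\end{lem}

\begin{proof}
Let $\theta,\theta'$ be independent and uniform. Then the $\vartheta_k=\theta_k\theta_k'$ are independent uniform signs, and
\[
\E_0[\Lambda_{b_\theta}\Lambda_{b_{\theta'}}]=\E_{b_\theta+b_{\theta'}}\exp\Big(\int_0^T\sum_k\frac{\vartheta_k}2\abs{\zeta_k(X_t)}^2\dd t\Big).
\]
Write $\frac12\abs{\zeta_k}^2=\nu+\dv G_k$, where $\nu=\frac12\norm{\zeta_k}_2^2\le Ca^2h^d$ does not depend on $k$, and $G_k=\nabla\Delta^{-1}(\frac12\abs{\zeta_k}^2-\nu)$. By \eqref{E:Hminus}, $\norm{G_k}_2^2\le Ca^4h^{d+2}\ell(h)$.

The kernel of $\nabla\Delta^{-1}$ is integrable, so $G=\sum_k\vartheta_kG_k$ satisfies $\norm G_\infty\le Ca^2\le c_1$. Under the drift $b_\theta+b_{\theta'}$ the stationary density is $1$, so $\dv G(X_t)$ has mean zero. Lemma \ref{L:exp} yields
\begin{equation}\label{E:pair}
\E_0[\Lambda_{b_\theta}\Lambda_{b_{\theta'}}]\le\exp\Big(T\nu\sum_k\vartheta_k+C_1T\Big\|\sum_k\vartheta_kG_k\Big\|_2^2\Big).
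\end{equation}

We recall a standard bound. Let $y_k$ be vectors of a Euclidean space with $\sum_k\abs{y_k}^2<1/2$, and let $Z$ be standard Gaussian in that space. From $e^{\abs y^2}=\E e^{\sqrt2Z\cdot y}$ and $\cosh x\le e^{x^2/2}$, we get
\[
\E\exp\Big(\Big|\sum_k\vartheta_ky_k\Big|^2\Big)\le\E\exp\Big(\sum_k(Z\cdot y_k)^2\Big)\le\Big(1-2\sum_k\abs{y_k}^2\Big)^{-1/2}.
\]
We average \eqref{E:pair} over the signs and use the Cauchy--Schwarz inequality:
\[
\E_0\bar\Lambda^2\le\exp(T^2\nu^2h^{-d})\Big(1-4C_1T\sum_k\norm{G_k}_2^2\Big)^{-1/4}.
\]
Here $T^2\nu^2h^{-d}\le C\epsilon^4T^2h^{4\beta+d}$ and $T\sum_k\norm{G_k}_2^2\le C\epsilon^4Th^{4\beta+2}\ell(h)$. Both are at most $C\epsilon^4$ by \eqref{E:calibration}.
\end{proof}

\subsubsection{Conclusion}

By Lemma \ref{L:chi}, we can fix $\epsilon$ so that the law under the zero drift and the mixture of the laws under the $b_\theta$ are within $\delta$ in total variation. With \eqref{E:separation}, this gives the bound on $\mathcal E_T$.

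Let $r$ be the common value of the $\sigma(b_\theta)$. Any estimator $\tilde\sigma$ defines the test $1_{\{\tilde\sigma>r/2\}}$, so Markov's inequality gives $\mathcal R_T\ge(1-\delta)r^2/8\ge cT^{-2\gamma}$.

Finally, consider the constant drifts $\epsilon e_1$ and $(\epsilon+T^{-1/2})e_1$. They lie in $\Sigma_*^\beta(R)$ for $\epsilon$ small and $T$ large. Their entropy productions differ by at least $2\epsilon T^{-1/2}$, and the Kullback--Leibler divergence between their laws is $1/4$. By Pinsker's inequality, the same argument gives $\mathcal R_T\ge c/T$. \qed

\begin{rem}
The first constraint in \eqref{E:calibration} comes from pairs of distant visits to a cell of side $h$, and it is the only one in Gaussian white noise. The second comes from pairs of times within one visit, which lasts about $h^2$. It is the stronger constraint exactly when $\beta<d/4-1$.
\end{rem}

\section{Appendix}

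\subsection{Proof of Lemma \ref{L:exp}}

We adapt the semigroup argument of Wu \cite{Wu} and Lezaud \cite{Lezaud}. Write $Y_\tau$ for $Y$. By the formulas of Girsanov and Feynman--Kac, the semigroup $V_\tau f(x)=\E_x[e^{Y_\tau}f(X_\tau)]$ on $L^2(\pi)$ has generator
\[
\mathcal L=L+2F\cdot\nabla+\dv F+\abs F^2+b\cdot F+\dv G+g,
\]
with domain the Sobolev space $W^{2,2}(\mathbb T^d)$. Take $f$ in this domain with $\int f^2\pi=1$, and put $\mathcal D(f)=\int\abs{\nabla f}^2\pi$. By \eqref{E:form} and integration by parts,
\begin{align*}
\int f(\mathcal Lf)\pi&=-\mathcal D(f)+\int(\abs F^2+F\cdot v-G\cdot u+g)f^2\pi-2\int fG\cdot\nabla f\,\pi\\
&\le-\frac12\mathcal D(f)+\int qf^2\pi,
\end{align*}
where $q=\abs F^2+2\abs G^2+F\cdot v-G\cdot u+g$.

Since $\pi$ is bounded above and below, the Poincar\'e inequality of the torus gives $\mathcal D(f)\ge c_0y^2$, where $y=\norm{f-\sca{\pi,f}}_{L^2(\pi)}$. The fields $u$ and $v$ are bounded, so we can choose $c_1$ such that $\norm q_\infty\le c_0/8$. Splitting $f$ into its mean and a centred part, we find
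\[
\int qf^2\pi\le\sca{\pi,q}+2\norm q_{L^2(\pi)}y+2\norm q_\infty y^2 .
\]
Maximizing over $y$ gives
\[
\int f(\mathcal Lf)\pi\le\sca{\pi,q}+\frac4{c_0}\norm q_{L^2(\pi)}^2\le\frac{\E Y}\tau+C_1N_2^2,
\]
because $\E Y=\tau\sca{\pi,F\cdot v-G\cdot u+g}$. Gronwall's lemma, applied to $\norm{V_t1}_{L^2(\pi)}^2$, now yields
\[
\E e^Y\le\norm{V_\tau1}_{L^2(\pi)}\le\exp(\E Y+C_1\tau N_2^2).
\]
This is the claim. \qed

\subsection{Proof of Lemma \ref{L:short}}

Decreasing $\kappa$ if necessary, we assume that $2\beta-\kappa$ is positive and is not an integer.

\underline{First step:} regularity of correlations.

Let $f,f_0,\dots,f_m$ be bounded in $\CC^\beta$, and set
\begin{equation}\label{E:corr}
\Psi(z_0,\dots,z_m)=\int f(x)\prod_{l=0}^mf_l(x+z_l)\dd x .
\end{equation}
Expand each factor into Littlewood--Paley blocks. A block of index $j$ has frequencies of order $2^j$ and supremum norm $O(2^{-j\beta})$. The integral of a product of blocks vanishes unless the two largest indices differ by at most a constant depending on $m$.

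Let $\Psi_j$ be the sum of the terms whose largest index is $j$. The sums over the other indices converge since $\beta>0$, so $\norm{\Psi_j}_\infty\le C2^{-2j\beta}$. Also, $\Psi_j$ is a trigonometric polynomial of degree $O(2^j)$ in $z=(z_0,\dots,z_m)$. By Bernstein's inequality, $\Psi=\sum_j\Psi_j$ is bounded in $\CC^{2\beta-\kappa}$. Taylor's formula gives, for all $z\in\R^{(m+1)d}$,
\begin{equation}\label{E:Taylor}
\Psi(z)=p(z)+O(\abs z^{2\beta-\kappa}),
\end{equation}
where $p$ is a polynomial of degree less than $2\beta$ with bounded coefficients.

\underline{Second step:} expansion of the semigroup.

We work on $\R^d$, with $b$ periodic. For a continuous $\psi$ of polynomial growth, It\^o's formula gives
\[
P_t\psi=e^{t\Delta}\psi+\int_0^tP_{t-r}\big(b\cdot\nabla e^{r\Delta}\psi\big)\dd r,
\]
and we have $\nabla e^{r\Delta}\psi(y)=(2r)^{-1/2}\E[Z\psi(y+\sqrt{2r}Z)]$. Fix $x$ and take $t=\lambda^2$. We apply this identity $n$ times, starting from the components of $\psi(y)=\mathbf H((y-x)/\lambda)b(y)$, and evaluate at $x$.

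The term of order $0$ gives the leading term of the lemma. After rescaling the times by $\lambda^2$, the term of order $m$, for $1\le m<n$, is
\begin{equation}\label{E:Duhamel}
\lambda^m\int\E\Big[\prod_{l=1}^m\frac{Z_l\cdot b(x+\lambda Y_{l-1})}{\sqrt{2r_l}}\ \mathbf H(Y_m)\,b(x+\lambda Y_m)\Big]\dd r_1\cdots\mathrm dr_m .
\end{equation}
The integral is over $r_1,\dots,r_m>0$ with $r_0:=1-\sum_{l\ge1}r_l>0$. The $Z_l$ are independent standard Gaussian vectors, and $Y_l=\sum_{i=0}^l\sqrt{2r_i}Z_i$.

The remainder has the form \eqref{E:Duhamel} with $m=n$, except that $\sqrt{2r_0}Z_0$ is replaced by $(X_{\lambda^2r_0}-x)/\lambda$. This variable has bounded moments of every order, and $\prod_{l\ge1}r_l^{-1/2}$ is integrable. So the remainder is $O(\lambda^n)$, and $n\ge2\beta+1$.

Finally, integrate \eqref{E:Duhamel} against $w(x)\dd x$. Inside the expectation we obtain a finite sum of terms $\Psi(\lambda Y_0,\dots,\lambda Y_m)$, with $\Psi$ of the form \eqref{E:corr}. Each is multiplied by $\prod_{l\ge1}r_l^{-1/2}$ and by a polynomial in $(Z_1,\dots,Z_m,Y_m)$ that does not involve $\lambda$. By \eqref{E:Taylor}, the result is $\lambda^m$ times a polynomial in $\lambda$ with bounded coefficients, plus $O(\lambda^{m+2\beta-\kappa})$. Since $m\ge1$, and powers of $\lambda$ above $n$ can be moved into the remainder, the lemma follows. \qed

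\end{document}
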